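\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of eigenvalue control for the Finsler--Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e and Colbois proved that bi-Lipschitz equivalent Finsler metrics on a compact manifold have comparable Finsler--Laplace eigenvalues. We derive their theorem from one integration by parts in the cotangent spaces and the Cauchy--Schwarz inequality. For $C$-bi-Lipschitz metrics in dimension $n$, this gives the factor $C^{4n-2}$, with no dependence on the quasireversibility constants. Examples on tori show that the exponent is optimal.
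\end{abstract}

\maketitle

\section{Introduction}

Among the Laplace operators of Finsler geometry, the one constructed by Barthelm\'e \cite{Ba} is obtained by averaging second derivatives along geodesics. It is linear, elliptic and symmetric, and on a compact manifold its eigenvalues are the min-max values of a Rayleigh quotient.

For the Laplace--Beltrami operator, a bi-Lipschitz change of metric changes each eigenvalue by a bounded factor; Dodziuk \cite{Do} proved this even for differential forms. For functions, it is enough to compare the integrands of the two Rayleigh quotients. The Finslerian energy, however, involves derivatives of the metric along the fibers. Barthelm\'e and Colbois \cite[Theorem 1]{BC} overcame this difficulty. They bounded the ratio of the eigenvalues of two $C$-bi-Lipschitz Finsler metrics by $C^K$, where $K$ depends on $C$, on the dimension, and on the quasireversibility constants of both metrics.

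The purpose of this article is to give a short proof of their theorem, in the following stronger form.

\begin{thmintro}\label{thm_main}
Let $M$ be a compact $n$-manifold, let $C\geq 1$, and let $F$, $F_0$ be Finsler metrics on $M$ with $C^{-1}F_0\leq F\leq CF_0$. Then, for every $k$,
\[
 C^{-(4n-2)}\,\lambda_k(M,F_0)\leq\lambda_k(M,F)\leq C^{4n-2}\,\lambda_k(M,F_0).
\]
\end{thmintro}

The proof in \cite{BC} compares each metric with its Binet--Legendre Riemannian metric, using a theorem of Matveev and Troyanov \cite{MT}. This is where quasireversibility enters. The comparison requires transformation rules for the angle form and the geodesic field, and a geometric estimate on how the Legendre transform moves a spherical cap. A later variant for almost Riemannian metrics, due to Barthelm\'e, Colbois, Crampon and Verovic \cite[Section 4]{BCCV}, also rests on controlling the Legendre transform. These are the closest arguments known to us.

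We compare $F$ with $F_0$ directly. If $h$ is the dual norm on a cotangent space and a prime denotes the derivative in the direction $df$, then the energy density of $f$ is a constant multiple of
\[
 \int (h')^2e^{-h}=\int h''e^{-h}.
\]
Since $h''\geq0$, the right-hand side can only increase when the norm in the exponential is replaced by a smaller one. Integrating back by parts and applying Cauchy--Schwarz ends the proof.

The ingredients are classical. The cotangent description of the contact volume appears in \cite[Section 2]{BC}, where it is attributed to Foulon. After normalization, the integral above is the Fisher information of the density $e^{-h}$. It defines the Lutwak--Yang--Zhang ellipsoid of the body $\{h\leq1\}$ (see \cite{LYZ,GLYZ}). Integrating by parts against a nonnegative second derivative is the device behind Caccioppoli's inequality, and it is applied to convex functions in \cite{SS}. We use no result from these papers.

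Theorem \ref{thm_main} makes the bound of \cite[Theorem 2]{BC} for surfaces polynomial in the quasireversibility constant (Corollary \ref{cor_surfaces}). Moreover, the short argument loses nothing in the exponent:

\begin{thmintro}\label{thm_sharp}
For every $n\geq1$ and every $K<4n-2$, there are $C>1$ and two reversible Finsler metrics on an $n$-torus such that $C^{-1}F_0\leq F\leq CF_0$ and
\[
 \lambda_1(F)>C^K\lambda_1(F_0).
\]
\end{thmintro}

\subsection*{Structure of this paper}
Section \ref{sec_def} recalls the operator and writes its energy on the cotangent bundle. Theorem \ref{thm_main} is proved in Section \ref{sec_energy}. The last two sections are not needed for that proof: Section \ref{sec_app} treats surfaces, and Section \ref{sec_ex} contains the examples for Theorem \ref{thm_sharp}.

\section{Definitions}\label{sec_def}

Our conventions are those of \cite{Ba,BC}, except that we regard volume forms as measures, so that no orientation is needed.

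\begin{defin}
A \emph{Finsler metric} is a continuous function $F\colon TM\to[0,\infty)$, positively $1$-homogeneous on each fiber, such that, away from the zero section, $F$ is smooth and positive and the fiberwise Hessian of $F^2$ is positive definite.
\end{defin}

The \emph{quasireversibility constant} of $F$ is the supremum of $F(x,-v)/F(x,v)$ over all nonzero vectors. The metric is \emph{reversible} when this constant is $1$.

Let $\pi\colon HM\to M$ be the bundle of tangent half-lines $[v]$. The Hilbert form $A=\sum_i(\partial F/\partial v^i)\,dx^i$ is a contact form on $HM$. Its Reeb field $X$ generates the unit speed geodesic flow, so for a function $f$ on $M$,
\begin{equation}\label{eq_X}
 L_X\pi^*f\,(x,[v])=\frac{df_x(v)}{F(x,v)}.
\end{equation}
Write $s_n$ for the Euclidean volume of $\mathbb{S}^{n-1}$, and set
\[
 \mu^F:=|A\wedge dA^{n-1}|,\qquad \Omega^F:=s_n^{-1}\,\pi_*\mu^F.
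\]
The measure $\mu^F$ decomposes over $\Omega^F$ into angle measures $\alpha^F$, of total mass $s_n$, on the fibers $H_xM$.

\begin{defin}
The \emph{Finsler--Laplacian} of $f\in C^2(M)$ is
\[
 \Delta^Ff(x):=\frac{n}{s_n}\int_{H_xM}L_X^2\pi^*f\;d\alpha^F.
\]
\end{defin}

\subsection{Energy and eigenvalues}

The energy and the Rayleigh quotient of $f$ are
\[
 E^F(f):=\frac{n}{s_n}\int_{HM}(L_X\pi^*f)^2\,d\mu^F,\qquad
 R^F(f):=\frac{E^F(f)}{\int_Mf^2\,d\Omega^F}.
\]

\begin{thm}[Min-max principle, see \cite{Ba}]\label{thm_minmax}
On a closed manifold, the eigenvalues $0=\lambda_0\leq\lambda_1\leq\cdots$ of $-\Delta^F$ are given by
\[
 \lambda_k(M,F)=\inf_{\substack{W\subset H^1(M)\\ \dim W=k+1}}\ \sup_{f\in W\smallsetminus\{0\}}R^F(f).
\]
\end{thm}

If $M$ is compact with boundary, the same formula gives the Neumann eigenvalues, and it gives the Dirichlet eigenvalues when $H^1$ is replaced by $H^1_0$. These spaces do not depend on $F$, so our proof covers all three cases.

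\subsection{Legendre transform and cotangent formulas}

The dual metric is
\begin{equation}\label{eq_dual}
 F^*(x,p):=\sup_{v\neq0}\frac{p(v)}{F(x,v)},\qquad p\in T_x^*M.
\end{equation}
It is convex and positively $1$-homogeneous in $p$. We use the standard fact that the Legendre transform $\mathcal{L}(x,v):=(x,F\,\partial F/\partial v)$ is a diffeomorphism from $TM\smallsetminus0$ to $T^*M\smallsetminus0$ satisfying $F^*\circ\mathcal{L}=F$ (see \cite[Section 14.8]{BCS}).

For $\xi\in T_x^*M$, let $\partial_\xi$ be the derivative in the direction $\xi$ on the vector space $T_x^*M$. If $(x,p)=\mathcal{L}(x,v)$, then $p(v)=F(x,v)^2$ by Euler's identity. So the nonnegative function $q\mapsto F^*(x,q)-q(v)/F(x,v)$ vanishes at $p$, and hence so does its derivative:
\begin{equation}\label{eq_grad}
 \partial_\xi F^*(x,p)=\frac{\xi(v)}{F(x,v)}.
\end{equation}

Let $dx\,dp$ be the Liouville measure of $T^*M$, that is, Lebesgue measure in canonical coordinates. It is independent of the metric.

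\begin{lem}\label{lem_cot}
For $f\in H^1_{\mathrm{loc}}(M)$,
\begin{align*}
 \int_Mf^2\,d\Omega^F&=\frac1{s_n}\int_{T^*M}f^2\,e^{-F^*}dx\,dp,\\
 E^F(f)&=\frac n{s_n}\int_{T^*M}(\partial_{df}F^*)^2\,e^{-F^*}dx\,dp.
\end{align*}
\end{lem}

\begin{proof}
Take polar coordinates on $T^*M\smallsetminus0$, by sending $(t,(x,[v]))\in(0,\infty)\times HM$ to
\[
 \mathcal{L}\bigl(x,tv/F(x,v)\bigr)=(x,t\,\partial F/\partial v).
\]
In these coordinates $F^*=t$ and $\sum_ip_i\,dx^i=tA$. Therefore
\[
 e^{-F^*}dx\,dp=\frac{e^{-t}}{n!}\,\bigl|(dt\wedge A+t\,dA)^n\bigr|
 =\frac{t^{n-1}e^{-t}}{(n-1)!}\,dt\,d\mu^F.
\]
Also $\partial_{df}F^*=L_X\pi^*f$, by \eqref{eq_X} and \eqref{eq_grad}. Integrating in $t$ gives both formulas.
\end{proof}

\section{Bi-Lipschitz comparison of the energies}\label{sec_energy}

We obtain Theorem \ref{thm_main} from the next statement, in which $M$ need not be compact.

\begin{thm}\label{thm_energy}
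If two Finsler metrics on an $n$-manifold $M$ satisfy $C^{-1}F_0\leq F\leq CF_0$, then, for every $f\in H^1_{\mathrm{loc}}(M)$,
\[
 E^F(f)\leq C^{3n-2}E^{F_0}(f)
 \qquad\text{and}\qquad
 \int_Mf^2\,d\Omega^F\geq C^{-n}\int_Mf^2\,d\Omega^{F_0}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Theorem \ref{thm_energy} gives $R^F\leq C^{4n-2}R^{F_0}$, and the min-max principle yields the upper bound. Exchanging $F$ and $F_0$ yields the lower bound.
\end{proof}

By Lemma \ref{lem_cot}, Theorem \ref{thm_energy} is a question about a single vector space. Call $h\colon\R^n\to[0,\infty)$ a \emph{gauge} if it is convex, positively $1$-homogeneous, and positive away from $0$. A gauge is Lipschitz and is bounded below by a positive multiple of $|p|$. For $\xi\in\R^n$, the derivative $\partial_\xi h$ thus exists almost everywhere and is bounded, and the integrals
\[
 V_h:=\int_{\R^n}e^{-h}\,dp,\qquad I_h(\xi):=\int_{\R^n}(\partial_\xi h)^2e^{-h}\,dp
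\]
are finite. As $\partial_\xi h$ is $0$-homogeneous, a dilation shows that, for $a>0$,
\begin{equation}\label{eq_scale}
 \int_{\R^n}e^{-h/a}\,dp=a^nV_h,\qquad
 \int_{\R^n}(\partial_\xi h)^2e^{-h/a}\,dp=a^nI_h(\xi).
\end{equation}

\begin{prop}\label{prop_key}
If two gauges on $\R^n$ satisfy $C^{-1}h_0\leq h\leq Ch_0$, then $V_h\geq C^{-n}V_{h_0}$ and, for every $\xi\in\R^n$,
\[
 I_h(\xi)\leq C^{3n-2}I_{h_0}(\xi).
\]
\end{prop}

\begin{proof}
The first inequality follows from $e^{-h}\geq e^{-Ch_0}$ and \eqref{eq_scale}.

For the second, let $\xi\neq0$, denote $\partial_\xi$ by a prime, and set
\[
 w:=e^{-h_0/C}-e^{-h}\geq0.
\]
On each line parallel to $\xi$, the function $h'$ is bounded and nondecreasing, so $h''$ is a finite nonnegative measure. The function $w$ is Lipschitz, and $w$ and $w'$ decay exponentially. On each such line we therefore have
\[
 \int h'w'=-\int w\,h''\leq0.
\]
Since $w'=h'e^{-h}-C^{-1}h_0'e^{-h_0/C}$, integrating over all these lines gives
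\[
 I_h(\xi)\leq C^{-1}\int_{\R^n}h'h_0'\,e^{-h_0/C}\,dp.
\]
Now use Cauchy--Schwarz, the bound $e^{-h_0/C}\leq e^{-h/C^2}$ in the first factor, and \eqref{eq_scale}:
\begin{align*}
 I_h(\xi)^2&\leq C^{-2}\int_{\R^n}(h')^2e^{-h/C^2}\,dp\ \int_{\R^n}(h_0')^2e^{-h_0/C}\,dp\\
 &=C^{-2}\cdot C^{2n}I_h(\xi)\cdot C^{n}I_{h_0}(\xi).
\end{align*}
As $I_h(\xi)$ is finite, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_energy}]
By \eqref{eq_dual}, we have $C^{-1}F_0^*\leq F^*\leq CF_0^*$. Apply Proposition \ref{prop_key} in each $T_x^*M$, with $h=F^*(x,\cdot)$, $h_0=F_0^*(x,\cdot)$ and $\xi=df_x$. Then integrate in $x$ and use Lemma \ref{lem_cot}.
\end{proof}

The proof of Theorem \ref{thm_main} is now complete.

\section{Application to surfaces}\label{sec_app}

As in \cite[Section 4]{BC}, Theorem \ref{thm_main} transfers Riemannian estimates to Finsler metrics. We record one case in which the explicit exponent adds information. Write $\vol(M,F):=\Omega^F(M)$.

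\begin{cor}\label{cor_surfaces}
There is a universal constant $c$ with the following property. If $\Sigma$ is a closed orientable surface of genus $\delta$, and $F$ is a Finsler metric on $\Sigma$ with quasireversibility constant $C_1$, then, for all $k\geq1$,
\[
 \lambda_k(\Sigma,F)\vol(\Sigma,F)\leq c\,(2C_1)^4(1+\delta)k.
\]
\end{cor}

\begin{proof}
Korevaar \cite{Ko} showed that $\lambda_k(\Sigma,g)\vol(\Sigma,g)\leq c(1+\delta)k$ for every Riemannian metric $g$, with $c$ universal. Let $N(x,v):=\max\{F(x,v),F(x,-v)\}$. By John's theorem, each symmetric norm $N(x,\cdot)$ lies between a Euclidean norm and $\sqrt2$ times that norm. Continuity and a partition of unity then give a smooth Riemannian metric $g$ with $g\leq N^2\leq4g$. Hence $C_1^{-1}\sqrt g\leq F\leq2\sqrt g$. After multiplying $g$ by a constant, we can apply Theorems \ref{thm_main} and \ref{thm_energy} to $F$ and $\sqrt g$ with $C=\sqrt{2C_1}$. The eigenvalues differ by a factor at most $C^6$, and the volumes by a factor at most $C^2$.
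\end{proof}

Here some dependence on $C_1$ is unavoidable, by \cite[Theorem 5]{BC}.

\section{Examples of almost extremal metrics}\label{sec_ex}

We now prove Theorem \ref{thm_sharp}. For $n=1$ it suffices to take $F=F_0/C$, which multiplies the eigenvalues by $C^2$. So assume $n\geq2$. Let $e_1$ be the first basis vector of $\R^n$, and set $Q_h:=I_h(e_1)/V_h$ for a gauge $h$. By \eqref{eq_scale}, $Q_{ah}=a^2Q_h$.

\begin{lem}\label{lem_ex}
For every $K<4n-2$, there are $C>1$ and symmetric gauges $h$, $h_0$ on $\R^n$ such that $C^{-1}<h/h_0<C$ away from $0$, and $Q_h>C^KQ_{h_0}$.
\end{lem}

We first explain how the lemma gives the theorem.

\subsection{Translation invariant metrics on tori}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Take $h$ and $h_0$ from Lemma \ref{lem_ex}. Replace $h(p)^2$ by
\[
 \eta|p|^2+\int_{SO(n)}h(Rp)^2\chi(R)\,dR,
\]
where $\eta>0$ is small and $\chi$ is a smooth probability density supported near the identity. Do the same for $h_0$. The new gauges are symmetric, smooth away from $0$ and strongly convex, and their ratios to the old ones are uniformly as close to $1$ as we wish. By Proposition \ref{prop_key}, $Q_h$ and $Q_{h_0}$ also change as little as we wish. So the strict inequalities of the lemma persist.

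On the torus $\R/\Z\times(\R/\eps\Z)^{n-1}$, let $F$ and $F_0$ be the translation invariant Finsler metrics whose duals are $h$ and $h_0$. They are reversible, and $C^{-1}F_0\leq F\leq CF_0$. By Lemma \ref{lem_cot},
\[
 R^F(f)=\frac{n\int I_h(df)\,dx}{V_h\int f^2\,dx},
\]
and $I_h$ is a positive definite quadratic form. By Fourier series, the eigenvalues are the numbers $4\pi^2nI_h(\xi)/V_h$ with $\xi\in\Z\times(\eps^{-1}\Z)^{n-1}$. For small $\eps$, the smallest nonzero one corresponds to $\xi=\pm e_1$, and likewise for $F_0$. Thus
\[
 \lambda_1(F)/\lambda_1(F_0)=Q_h/Q_{h_0}>C^K.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem_ex}}

Write $p=(t,y)\in\R\times\R^{n-1}$ and, for $0\leq s<1$, set
\[
 g_s(t,y):=\max\left\{\frac{|t|+|y|}{1+s^2},\ \frac{|t|}{1+s}+|y|\right\}.
\]
Then $g_0=|t|+|y|$ and $1\leq g_0/g_s\leq1+s^2$. The half $t>0$ of the unit sphere of $g_s$ is the graph, over the ball $|z|<1$ of $\R^{n-1}$, of
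\[
 \phi(z)=\min\{1+s^2-|z|,\ (1+s)(1-|z|)\}.
\]
The function $m:=\phi-z\cdot\nabla\phi$ equals $1+s^2$ for $0<|z|<1-s$, and $1+s$ for $1-s<|z|<1$. The second region fills a proportion
\[
 \tau=1-(1-s)^{n-1}=(n-1)s+O(s^2)
\]
of the ball. In the coordinates $p=\rho\,(\pm\phi(z),z)$, with $\rho>0$, we have almost everywhere
\[
 g_s=\rho,\qquad|\partial_{e_1}g_s|=1/m,\qquad dp=\rho^{n-1}m\,d\rho\,dz.
\]
Hence $V_{g_s}=2(n-1)!\int m\,dz$ and $I_{g_s}(e_1)=2(n-1)!\int m^{-1}dz$. As $s\to0$, this gives
\begin{align*}
 \frac{V_{g_s}}{V_{g_0}}&=(1-\tau)(1+s^2)+\tau(1+s)=1+ns^2+O(s^3),\\
 \frac{I_{g_s}(e_1)}{I_{g_0}(e_1)}&=\frac{1-\tau}{1+s^2}+\frac{\tau}{1+s}=1-ns^2+O(s^3).
\end{align*}
Let $b:=\sqrt{1+s^2}$, $h:=g_0/b$ and $h_0:=g_s$. Then $b^{-1}\leq h/h_0\leq b$, and
\[
 \frac{Q_h}{Q_{h_0}}=1+(2n-1)s^2+O(s^3),
 \qquad\text{whereas}\qquad b^K=1+\frac K2s^2+O(s^4).
\]
Since $K/2<2n-1$, we have $Q_h/Q_{h_0}>b^K$ for small $s>0$. Any $C$ slightly larger than $b$ has the required properties.\qed

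\begin{rem}
For two Riemannian metrics, simultaneous diagonalization shows that the energies and the volumes each differ by a factor at most $C^n$, so the exponent $2n$ suffices. For $n\geq2$, the optimal Finslerian exponent is therefore strictly larger than the Riemannian one. Our examples have $C$ close to $1$; we do not claim that $C^{4n-2}$ is the best factor for each fixed $C$.
\end{rem}

\end{document}
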